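\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TV}{\mathrm{TV}}

\title{A Short Proof of Low-Degree Implications for Planted Subgraphs:\\
One Cut Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The failure of low-degree polynomials is a standard piece of evidence that a
testing problem is hard, but its provable consequences are known in few
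models. Chen and Li (2026)~\cite{CL} established one for a random copy of a
graph $\Gamma_n$ planted in $G(n,c/n)$. If the degree-$D_n$ advantage vanishes
and $\Gamma_n$ has treewidth $o(D_n/\log n)$, then any constant amount of noise
makes the $\chi^2$-divergence from the null vanish.

We give a short, self-contained proof of their theorem, valid at every edge
density up to $1/2$. We also recover their total-variation theorem for
$c\le1$, which has no treewidth hypothesis.

The proof writes the noised second moment $Z$ as a sum over the edge subsets of
$\Gamma_n$ and cuts each large subset once. One side of the cut is a term of the
low-degree sum $\delta$, and the other is again a term of $Z$. This gives
$Z\le1+\delta+o(1)\,\delta Z$, and the theorem follows.
\end{abstract}

\tableofcontents

\section{Introduction}

To test a planted law $P$ against a null law $Q$, one can try polynomials of
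degree at most $D$ in the data. Their power is measured by
$\|L^{\le D}\|_{L^2(Q)}^2-1$, the square of the \emph{degree-$D$ advantage}.
Here $L=dP/dQ$, and $L^{\le D}$ is its orthogonal projection onto these
polynomials. Hopkins~\cite{Hopkins} conjectured that, for symmetric problems, a
bounded advantage at degree somewhat above $\log n$ rules out efficient tests
once noise is added. The conjecture is false in general~\cite{BHJK,Mao}, so it
matters to know in which models a low-degree bound has provable consequences.

Hsieh, Kane, Kothari, Li, Mohanty, and Tiegel~\cite{HKKLMT} obtained such
consequences for permutation-invariant Boolean vectors and for certain
statistics of Gaussian data. Chen and Li~\cite{CL} then treated planted
subgraphs of sparse random graphs. They showed that when the planted graph has
small treewidth, a vanishing advantage rules out every test after noise. The
purpose of this paper is to simplify their proof.

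\subsection{The Model and Main Results}

Let $Q_n=G(n,p_n)$, and let $\Gamma_n$ be a deterministic simple graph on at
most $n$ vertices. A sample from $P_n$ is the union of a sample from $Q_n$ and
the image of $\Gamma_n$ under an independent uniform injection into $[n]$. For
$\eps\in(0,1)$, the law $T_\eps P_n$ arises from $P_n$ by selecting each pair of
vertices independently with probability $\eps$ and redrawing its indicator from
$\mathrm{Bernoulli}(p_n)$. Put
\[
  L_n=\frac{dP_n}{dQ_n},\qquad L_{n,\eps}=\frac{d(T_\eps P_n)}{dQ_n}.
\]
We write $\|\cdot\|$ for the norm of $L^2(Q_n)$ and $\tw$ for treewidth. The
degrees $D_n$ are positive integers.

\begin{theorem}[Small Treewidth]\label{thm:main}
Let $0<p_n\le1/2$, and assume that
\[
  \tw(\Gamma_n)=o(D_n/\log n)
  \qquad\text{and}\qquad
  \|L_n^{\le D_n}\|^2=1+o(1).
\]
Then each fixed $\eps\in(0,1)$ satisfies
\[
  \|L_{n,\eps}\|^2=1+o(1)
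  \qquad\text{and}\qquad
  \|T_\eps P_n-Q_n\|_{\TV}=o(1).
\]
\end{theorem}

For any fixed $c>0$, the choice $p_n=c/n$ is admissible once $n\ge2c$, and it
gives the main theorem of Chen and Li~\cite[Theorem~1.1]{CL}. The next
statement contains their second result~\cite[Theorem~1.2]{CL}, which is the
case $p_n=c/n$ with $0<c\le1$.

\begin{theorem}[At and below Criticality]\label{thm:sub}
Let $0<p_n\le1/n$, and assume that $D_n=\omega(\log n)$ and
$\|L_n^{\le D_n}\|^2=1+o(1)$. Then $\|T_\eps P_n-Q_n\|_{\TV}=o(1)$ for each
fixed $\eps\in(0,1)$, whatever the treewidth of $\Gamma_n$.
\end{theorem}

\begin{remark}[A Bound at Finite $n$]
Put $\delta=\|L_n^{\le D_n}\|^2-1$ and
$\eta=n^{\tw(\Gamma_n)+1}e^{-\eps D_n/2}$. For $p_n\le1/2$, the proof shows that
\begin{equation}\label{eq:finite}
  \|L_{n,\eps}\|^2\le\frac{1+\delta}{1-\eta\delta}
  \qquad\text{whenever}\qquad 16p_n\delta\le\eps^2\quad\text{and}\quad\eta\delta<1.
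\end{equation}
In particular, the treewidth hypothesis of Theorem~\ref{thm:main} can be relaxed
to $2(\tw(\Gamma_n)+1)\log n\le\eps D_n$.
\end{remark}

\subsection{Related Work}

\paragraph{Comparison with \cite{CL}.}
The mechanism behind the theorems is due to Chen and Li. A large Fourier support
is cut into low-degree parts, each shared vertex costs a factor of $n$, and the
noise pays this cost. Lemmas~\ref{lem:size} and~\ref{lem:girth} below are
versions of their Lemmas~3.2 and~3.3, and Lemma~\ref{lem:glue} is a two-piece,
labeled form of their product bound. The reduction of Theorem~\ref{thm:sub} to
forests is also theirs.

Our proof departs from theirs in two ways. First, they sum over isomorphism
classes. To handle the resulting automorphism factors, and to distinguish
different gluings of the same pieces, they introduce isomorphism triples and two
injections~\cite[Lemmas~4.1--4.3]{CL}. We sum over actual subsets of
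$\Gamma_n$. No automorphisms appear, and a set is recovered from its pieces by
taking their union.

Second, they partition each large connected support completely. This takes a
subcubic refinement of the tree decomposition, a clustering of the refined tree,
and an overlap count on the quotient tree~\cite[Section~5]{CL}, together with a
separate expansion over connected components~\cite[Lemma~4.5]{CL}. We remove a
single piece and bound the remainder by the sum being estimated, which makes
these four steps unnecessary. No result of~\cite{CL} is used below.

\paragraph{Second Moments for Planted Subgraphs.}
It is standard to express the second moment through the intersection of two
planted copies. Elimelech and Huleihel~\cite{EH} develop this approach, and its
low-degree counterpart, for arbitrary planted graphs. Lemma~\ref{lem:fourier} is
a form of that calculation.

\paragraph{Separators and Self-Bounding Inequalities.}
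Lemma~\ref{lem:cut} is a routine variant of the separator property of tree
decompositions~\cite{RS2}. Attaching the edges as leaves is the usual way to
compare branchwidth with treewidth~\cite{RS10}. Bounding a finite sum by a
constant plus a small multiple of itself is familiar from percolation, where
Duminil-Copin and Tassion~\cite{DCT} bound the susceptibility in this way.

\section{Technical Overview}

Drop the subscript $n$, and let $\pi$ be a uniform permutation of $[n]$. Give
each edge set $S\subseteq\Gamma$ the weight
\[
  W(S)=\Bigl(\frac{1-p}{p}\Bigr)^{|S|}\,\PP(\pi S\subseteq\Gamma).
\]
The squared advantage $\delta$ is the total weight of the nonempty sets with at
most $D$ edges. The noised second moment $Z$ is the sum of
$W_\eps(S)=(1-\eps)^{2|S|}W(S)$ over all $S\subseteq\Gamma$.

If $|S|>D$, one bag of a tree decomposition separates a piece $A$ with
$D/2<|A|\le D$ from the rest of $S$. Knowing where $\pi$ sends the rest helps
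$A$ to land in $\Gamma$ by roughly a factor of $n$ per shared vertex, while the
noise on $A$ gains a factor exponentially small in $D$. The net effect is
\[
  W_\eps(S)\le\eta\,W(A)\,W_\eps(S\setminus A),
  \qquad \eta=n^{\tw(\Gamma)+1}e^{-\eps D/2}.
\]
Summing over $A$ and $S\setminus A$ separately gives
$Z\le1+\delta+\eta\delta Z$, which rearranges to \eqref{eq:finite}.

\section{Preliminaries}

\subsection{Notation and Conventions}

From now on $n\ge2$, $0<p\le1/2$, $\eps\in(0,1)$ and $D\ge1$, and the subscript
$n$ is omitted. Logarithms are natural. We label the vertices of $\Gamma$ by
elements of $[n]$ and identify each graph with its edge set
$S\subseteq\binom{[n]}2$. Thus $|S|$ counts edges, and $V(S)$ is the set of
their endpoints.

A \emph{tree decomposition} of $S$ assigns a set of vertices, called a bag, to
each node of a tree. Each edge of $S$ must be contained in a bag, and for each
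$v\in V(S)$ the nodes whose bags contain $v$ must form a subtree. We have
$\tw(S)\le w$ when there is such a decomposition with bags of size at most
$w+1$. Deleting edges cannot increase treewidth, and forests have treewidth at
most one.

Let $G\sim Q$, let $\pi$ be a uniform permutation of $[n]$, and let
$\Gamma_\eps$ keep each edge of $\Gamma$ independently with probability
$1-\eps$. Take these three objects to be independent. Then $G\cup\pi\Gamma$ has
law $P$, and $G\cup\pi\Gamma_\eps$ has law $T_\eps P$. To see the latter,
condition on $\pi$. Both descriptions then make the pairs independent, with
probability $1-\eps+\eps p$ on $\pi\Gamma$ and $p$ elsewhere.

Set $\lambda=(1-p)/p$ and $\delta=\|L^{\le D}\|^2-1$. For
$S\subseteq\binom{[n]}2$, define
\[
  q(S)=\PP(\pi S\subseteq\Gamma)=\PP(S\subseteq\pi\Gamma),\qquad
  W(S)=\lambda^{|S|}q(S),\qquad
  W_\eps(S)=(1-\eps)^{2|S|}W(S).
\]
The two expressions for $q$ agree because $\pi^{-1}$ is also uniform. All three
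functions are nonnegative, are unchanged by relabeling the vertices, and equal
$1$ at $S=\emptyset$.

\subsection{Fourier Expansion}

Let $x_e$ be the indicator of the pair $e$. The functions
$\chi_S=\prod_{e\in S}(x_e-p)/\sqrt{p(1-p)}$ are an orthonormal basis of
$L^2(Q)$, and those with $|S|\le D$ span the polynomials of degree at most
$D$~\cite[Chapter~8]{OD}. If $H$ is a random edge set independent of $G$, then
the likelihood ratio of $G\cup H$ with respect to $Q$ has Fourier coefficients
\begin{equation}\label{eq:coef}
  \EE\,\chi_S(G\cup H)=\lambda^{|S|/2}\,\PP(S\subseteq H).
\end{equation}
Indeed, given $H$ the factors of $\chi_S$ are independent. A factor equals
$\sqrt\lambda$ if $e\in H$ and has mean zero otherwise.

\begin{lemma}\label{lem:fourier}
We have
\[
  \delta=\sum_{\substack{S\subseteq\Gamma\\1\le|S|\le D}}W(S)
  \qquad\text{and}\qquad
  \|L_\eps\|^2=\sum_{S\subseteq\Gamma}W_\eps(S).
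\]
\end{lemma}

\begin{proof}
For any function $f$ of edge sets that is invariant under relabeling,
\begin{equation}\label{eq:sym}
  \sum_{S\subseteq\binom{[n]}2}f(S)\,\lambda^{|S|}q(S)^2
  =\EE\sum_{S\subseteq\pi\Gamma}f(S)W(S)
  =\sum_{S\subseteq\Gamma}f(S)W(S).
\end{equation}
By \eqref{eq:coef}, the coefficients of $L$ and $L_\eps$ are
$\lambda^{|S|/2}q(S)$ and $(1-\eps)^{|S|}\lambda^{|S|/2}q(S)$, respectively.
Apply Parseval's identity and then \eqref{eq:sym}, first with
$f(S)=\mathbf 1\{1\le|S|\le D\}$ and next with $f(S)=(1-\eps)^{2|S|}$.
\end{proof}

\subsection{Two Consequences of a Small Advantage}

Single edges bound the size of $\Gamma$.

\begin{lemma}\label{lem:size}
If $16p\delta\le\eps^2$, then $|V(\Gamma)|\le\eps n/2$.
\end{lemma}

\begin{proof}
Each edge of $\Gamma$ has weight $\lambda|\Gamma|/\binom n2$, and
$\lambda\ge1/(2p)$. Lemma~\ref{lem:fourier} therefore gives
$\delta\ge|\Gamma|^2/(pn^2)$, so
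$|V(\Gamma)|\le2|\Gamma|\le2n\sqrt{p\delta}\le\eps n/2$.
\end{proof}

The second consequence is needed only for Theorem~\ref{thm:sub}.

\begin{lemma}\label{lem:girth}
If $p\le1/n$ and $\delta<1/4$, then every cycle of $\Gamma$ has more than $D$
edges.
\end{lemma}

\begin{proof}
Let $C\subseteq\Gamma$ be a cycle of length $\ell\le D$, and note that
$\ell\le n$. The permutation $\pi$ fixes every vertex of $C$ with probability at
least $n^{-\ell}$, and $\lambda\ge n-1$. Hence
$\delta\ge W(C)\ge(1-1/n)^\ell\ge(1-1/n)^n\ge1/4$, a contradiction.
\end{proof}

\section{One Cut and Proofs of the Main Results}

\subsection{Gluing and Cutting}

We first bound the weight of a union by the weights of its two parts.

\begin{lemma}\label{lem:glue}
Assume $|V(\Gamma)|\le\eps n/2$. If $A,B\subseteq\Gamma$ are disjoint edge sets
and $s=|V(A)\cap V(B)|$, then
\[
  W_\eps(A\cup B)\le n^{s}e^{-\eps|A|}\,W(A)\,W_\eps(B).
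\]
\end{lemma}

\begin{proof}
Let $a=|V(A)|\le2|A|$. The restriction of $\pi$ to $V(A)$ is a uniform
injection, so at most $n^aq(A)$ injections $V(A)\to[n]$ send $A$ into $\Gamma$.

Condition on the values of $\pi$ on $V(B)$, which decide whether
$\pi B\subseteq\Gamma$. Then expose $\pi$ on the other $a-s$ vertices of $V(A)$,
one at a time. Each new value is uniform among at least
$n-|V(\Gamma)|\ge(1-\eps/2)n$ unused labels. A given injection therefore agrees
with $\pi$ on $V(A)$ with conditional probability at most
$((1-\eps/2)n)^{-(a-s)}$. By a union bound,
\[
  q(A\cup B)\le q(B)\cdot\frac{n^aq(A)}{((1-\eps/2)n)^{a-s}}
  \le n^s(1-\eps/2)^{-2|A|}\,q(A)\,q(B).
\]
Multiply by $((1-\eps)^2\lambda)^{|A|+|B|}$ and use
$(1-\eps)/(1-\eps/2)\le1-\eps/2\le e^{-\eps/2}$.
\end{proof}

The next lemma supplies the cut. Its proof is in Section~\ref{sec:cut}.

\begin{lemma}\label{lem:cut}
If $\tw(S)\le w$ and $|S|>D$, then some $A\subseteq S$ satisfies
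\[
  D/2<|A|\le D\qquad\text{and}\qquad|V(A)\cap V(S\setminus A)|\le w+1.
\]
\end{lemma}

\subsection{Planted Graphs of Small Treewidth}

For an integer $w\ge0$, let
\[
  Z_w=\sum_{S\subseteq\Gamma:\ \tw(S)\le w}W_\eps(S),
  \qquad
  \eta=n^{w+1}e^{-\eps D/2}.
\]

\begin{proposition}\label{prop:main}
If $16p\delta\le\eps^2$ and $\eta\delta<1$, then
$Z_w\le(1+\delta)/(1-\eta\delta)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fourier}, the sets with $|S|\le D$ contribute at most
$1+\delta$ to $Z_w$. For each remaining set $S$, choose $A$ as in
Lemma~\ref{lem:cut} and put $B=S\setminus A$. Then $1\le|A|\le D$ and
$\tw(B)\le w$, and Lemmas~\ref{lem:size} and~\ref{lem:glue} give
\[
  W_\eps(S)\le\eta\,W(A)\,W_\eps(B).
\]
Since $S=A\cup B$, different sets $S$ give different pairs $(A,B)$. Therefore
\[
  Z_w\le1+\delta+\eta
  \Biggl(\,\sum_{\substack{A\subseteq\Gamma\\1\le|A|\le D}}W(A)\Biggr)
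  \Biggl(\,\sum_{\substack{B\subseteq\Gamma\\\tw(B)\le w}}W_\eps(B)\Biggr)
  =1+\delta+\eta\delta Z_w.
\]
As $Z_w$ is finite, we may rearrange.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma$ has no edges, then $L_\eps=1$. Otherwise take $w=\tw(\Gamma)\ge1$.
Lemma~\ref{lem:fourier} gives $\|L_\eps\|^2=Z_w$, so
Proposition~\ref{prop:main} is the bound \eqref{eq:finite}. By hypothesis,
$\delta=o(1)$ and $(w+1)\log n\le2w\log n=o(D)$. For large $n$ we thus have
$\eta\le1$, $16p\delta\le\eps^2$ and $\delta<1$, whence
\[
  1\le\|L_\eps\|^2\le\frac{1+\delta}{1-\delta}=1+o(1).
\]
By Cauchy--Schwarz,
$\|T_\eps P-Q\|_{\TV}=\frac12\EE_Q|L_\eps-1|
\le\frac12(\|L_\eps\|^2-1)^{1/2}=o(1)$.
\end{proof}

\subsection{Arbitrary Planted Graphs at and below Criticality}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Take $n$ large, so that Lemma~\ref{lem:girth} applies, and let
$r=\lfloor D/2\rfloor\ge1$. Two different $r$-edge paths with the same endpoints
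would create a cycle of length at most $D$, so $\Gamma$ has at most $n^2$ paths
with $r$ edges. Every cycle of $\Gamma$ contains such a path. Since
$r=\omega(\log n)$,
\begin{equation}\label{eq:acyclic}
  \PP(\Gamma_\eps\text{ has a cycle})\le n^2(1-\eps)^r=o(1).
\end{equation}

Let $F=\Gamma_\eps$ if $\Gamma_\eps$ is a forest, and let $F=\emptyset$
otherwise. Write $P'$ for the law of $G\cup\pi F$ and $L'=dP'/dQ$. By
\eqref{eq:acyclic}, $\|P'-T_\eps P\|_{\TV}=o(1)$. For every edge set $S$,
\[
  \PP(S\subseteq\pi F)\le\mathbf 1\{S\text{ is a forest}\}\,(1-\eps)^{|S|}q(S).
\]
Now \eqref{eq:coef}, Parseval's identity and \eqref{eq:sym} yield
$\|L'\|^2\le Z_1$. For $w=1$ we have $\eta=n^2e^{-\eps D/2}=o(1)$, so
Proposition~\ref{prop:main} gives $Z_1\le1+o(1)$. Cauchy--Schwarz then shows
that $\|P'-Q\|_{\TV}=o(1)$, and the triangle inequality finishes the proof.
\end{proof}

\section{Cutting One Piece from a Graph of Small Treewidth}\label{sec:cut}

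\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Root a tree decomposition of $S$ whose bags have size at most $w+1$. For each
$e\in S$, pick a node whose bag contains $e$ and attach to it a new leaf with
bag $e$. The result is still a tree decomposition. For a node $y$, let $S_y$ be
the set of edges whose leaves lie in the subtree rooted at $y$.

At the root this set is $S$, so there is a deepest node $x$ with $|S_x|>D$.
Since $D\ge1$, the node $x$ is not a new leaf. Hence $S_x$ is the disjoint union
of the sets $S_y$ over the children $y$ of $x$, and each of these has at most
$D$ edges. If one of them has more than $D/2$ edges, let $A$ be that set.
Otherwise, form $A$ by adding them one at a time until the size first exceeds
$D/2$. In both cases $D/2<|A|\le D$.

Let $v$ be a common endpoint of $e\in A$ and $e'\in S\setminus A$. There is a
child $y$ of $x$ with $e\in S_y\subseteq A$, and so $e'\notin S_y$. The path
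between the leaves of $e$ and $e'$ therefore passes through $x$. Both leaves
have $v$ in their bags, so the bag of $x$ contains $v$ as well. There are thus
at most $w+1$ such vertices $v$.
\end{proof}

\section*{Use of AI Tools}
This paper was written by Claude, an AI system. Its proofs have not been
machine-checked.

\end{document}
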